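# Convergent Mach number expansion for compressible superfluids in containers with sharp corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vortex-free flow of a compressible superfluid in a rotating container with corners. The expansion in the squared Mach number $\lambda$ has previously been carried to first order, with an arbitrary cutoff. We prove that the full series converges when the quantum pressure is retained, for any simply connected, piecewise smooth container and any smooth positive density profile. If the largest corner angle is $\beta>\pi$, the true expansion parameter is $\lambda\epsilon^{-2(1-\pi/\beta)}$, where $\epsilon$ is the ratio of the healing length to the sample size. For the obstructed cylinder we obtain first order fields valid up to the edge of the wall, and we determine the hydrodynamic cutoff. The correction to the moment of inertia is an explicit logarithm, plus an explicit constant, plus a scaling function that collects all higher orders.

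## 1. Introduction

A superfluid without vortices cannot follow a rotating container rigidly. Its flow pattern and its moment of inertia are set by the shape of the walls [1]. In atomic condensates the walls can be made sharp and the fluid is appreciably compressible, so both features have to be treated together.

Dasgupta and Valls [2] solved the incompressible problem for wedges and blocked rings. They found that the velocity diverges at the tip of a wedge of angle $\beta>\pi$. Malmi-Kakkada, Valls and Dasgupta [3] then introduced compressibility by expanding in $\lambda=(\Omega a/v_s)^2$, where $\Omega$ is the angular speed, $a$ the sample size and $v_s$ the speed of sound. For a cylinder obstructed by a thin radial wall they computed the first order, removing the singular region with a cutoff at $0.1a$. From the size of the result they concluded that cold atomic systems can be treated perturbatively. The higher orders and the dependence on the cutoff were not examined.

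For smooth bodies this is the Janzen–Rayleigh expansion, which is well established [4–6]. Lin and Wei [7] constructed vortex-free Gross–Pitaevskii (GP) flows past smooth obstacles by a contraction argument on the scale of the healing length. Corners are different. Without quantum pressure, a protruding corner can exclude subsonic flow altogether [8]. Critical speeds for plates and corners have been obtained from simulations, and from estimates that cut off the incompressible flow at a fitted multiple of the healing length [9, 10]. None of these works gives a convergent expansion, or corrections free of adjustable lengths, near a sharp edge.

Here we keep the quantum pressure, whose strength is measured by $\epsilon=\hbar/(2mv_sa)$, and prove three results.

1. If the largest corner angle is $\beta>\pi$, the series in $\lambda$ converges for $|\lambda|\le\delta\,\epsilon^{2(1-\pi/\beta)}$, with $\delta>0$ independent of $\epsilon$. Its sum is a strict local minimum of the energy. For uniform density at rest, no smaller exponent gives a uniformly bounded sum.

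2. In the obstructed cylinder, the first order fields have explicit singular parts. Away from the edge they reduce to the hydrodynamic ones with the cutoff radius $r_ca=e^{-\gamma}\hbar/(4mv_s)$, where $\gamma$ is Euler's constant.

3. The moment of inertia of the obstructed cylinder is, as $\epsilon\to0$,
$$
I=I_0+\lambda\Big[\pi K^4\ln\frac1{r_c}+C_*+K^4\mathcal F\Big(\frac{K^2\lambda}{\epsilon}\Big)+o(1)\Big],\qquad K=\frac{16}{15\pi},\tag{1}
$$
uniformly for $|\lambda|\le\delta\epsilon/2$. The constant $C_*\approx0.023$ is given by an explicit series. The function $\mathcal F$ is analytic and independent of $\epsilon$, with $\mathcal F(0)=0$ and $\mathcal F'(0)>0$.

Section 2 sets up the equations and the linear estimates. Section 3 treats a general container and then the obstructed cylinder. Section 4 contains our conclusions.

## 2. Methods

### 2.1. General

The container is a long cylinder with a bounded, simply connected cross section $D$. Its boundary consists of finitely many smooth arcs meeting at interior angles $0<\beta_j\le2\pi$. The two faces of a thin wall count as separate arcs. Lengths are in units of $a$ and velocities in units of $\Omega a$. Densities are in units of a reference density at which the sound speed is $v_s$. We take $0<\epsilon\le1$.

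As in Ref. [3], an external force enters only through the density at rest, $\rho_0$. The trap rotates with the container. We assume that $\rho_0$, $1/\rho_0$ and $\nabla\rho_0$ are bounded, which allows a Gaussian profile in a finite container. Constants $C,c,\delta>0$ may depend on these bounds, on $D$ and on the exponents used, but never on $\epsilon$ or $\lambda$. We write $\langle F\rangle=\int\rho_0F/\int\rho_0$.

Let $\mathbf v=\nabla\Phi$ be the laboratory velocity, $\mathbf A=\hat{\mathbf z}\times\mathbf r$, $\mathbf u=\mathbf v-\mathbf A$ and $\rho=\rho_0f^2$. After the equation for $\rho_0$ is subtracted, the GP equation for a state that is steady in the rotating frame becomes
$$
\nabla\cdot(\rho\,\mathbf u)=0,\qquad
-\frac{2\epsilon^2}{\rho_0}\nabla\cdot(\rho_0\nabla f)+\rho_0(f^2-1)f+(\lambda B-\mu)f=0,\tag{2}
$$
where $B=\tfrac12v^2-\mathbf A\cdot\mathbf v$. The shift $\mu$ of the chemical potential is fixed by $\langle f^2\rangle=1$.

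At the walls we impose $\mathbf u\cdot\mathbf n=\partial_nf=0$. These free-slip conditions give a uniform fluid at rest when there is no force, as in Refs. [2, 3]. All equations are understood in the weak sense, with $f,\Phi\in H^1(D)$. They express stationarity, at fixed mass, of the energy
$$
E=\int\rho_0\Big[2\epsilon^2|\nabla f|^2+\tfrac12\rho_0(f^2-1)^2+\lambda f^2B\Big].\tag{3}
$$
The terms containing $\mathbf A$ are absent from the first order equations of Ref. [3]. They are needed because the flow is steady only in the rotating frame, and they are of the same order as the terms kept there.

Two linear operators govern the expansion. The first is the static density response
$$
R=(\rho_0+\epsilon^2H)^{-1},\qquad H=-\rho_0^{-1}\nabla\cdot\rho_0\nabla,
$$
with Neumann conditions. The second is the orthogonal projection $P$ onto gradient fields in $L^2(\rho_0)$.

At zeroth order, $\mathbf v_0=P\mathbf A$, $\mathbf u_0=\mathbf v_0-\mathbf A$ and $B_0=\frac12(u_0^2-A^2)$. Put $f=1+s$, $\sigma=2s+s^2$ and $\mathbf v=\mathbf v_0+\mathbf w$. Since $P\mathbf u_0=0$, Eqs. (2) and the mass constraint are equivalent to
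$$
2s=\mu R1-RN,\qquad
\mu=\frac{\langle RN\rangle-\langle s^2\rangle}{\langle R1\rangle},\qquad
\mathbf w=-P[\sigma(\mathbf u_0+\mathbf w)],\tag{4}
$$
$$
N=\rho_0(3s^2+s^3)-\mu s+\lambda(1+s)\big(B_0+\mathbf u_0\cdot\mathbf w+\tfrac12\mathbf w\cdot\mathbf w\big).\tag{5}
$$
Matching powers of $\lambda$ determines each order of $\rho=\sum\lambda^n\rho_n$ and $\mathbf v=\sum\lambda^n\mathbf v_n$ from the preceding ones. In particular,
$$
\rho_1=\rho_0R(\mu_1-B_0),\qquad \mu_1=\frac{\langle RB_0\rangle}{\langle R1\rangle},\qquad \mathbf v_1=-P\Big(\frac{\rho_1}{\rho_0}\mathbf u_0\Big).\tag{6}
$$

The moment of inertia is $I=\int\rho\,\mathbf A\cdot\mathbf v$. The continuity equation gives $\int\rho\,\mathbf u\cdot\mathbf v=\int\rho\,\mathbf u\cdot\mathbf w=0$, and hence
$$
I=-2\int\rho B=I_0-2\int\rho_0\sigma B_0+\int\rho\,\mathbf w\cdot\mathbf w .\tag{7}
$$

### 2.2. Linear estimates

We need bounds on $R$, $P$ and $\mathbf u_0$. Besides the usual norms $\|F\|_p$ we use $[F]_p=\epsilon^{-2/p}\|F\|_p$, which is the $L^p$ norm in the variable $\mathbf r/\epsilon$.

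**The density response.** The domain satisfies the cone condition, so [11]
$$
\|\eta\|_p\le C\|\eta\|_2^{2/p}\|\eta\|_{H^1}^{1-2/p},\qquad 2\le p<\infty.\tag{8}
$$
The case $p=4$ and Hölder's inequality give the Nash inequality $\|\eta\|_2^2\le C\|\eta\|_1\|\eta\|_{H^1}$. By Nash's theorem [12], the Markov semigroup $e^{-tH}$ then maps $L^1$ to $L^\infty$ with norm at most $C(1+1/t)$.

We also have $|RF|\le\int_0^\infty e^{-t\min\rho_0}e^{-t\epsilon^2H}|F|\,dt$. By interpolation, the norm of $R$ from $L^p$ to $L^l$ is therefore at most $C\int_0^\infty e^{-ct}(1+1/t\epsilon^2)^{1/p-1/l}dt$. Thus
$$
[RF]_l\le C[F]_p,\qquad 1<p\le l\le\infty.\tag{9}
$$
The maximum principle gives $\langle R1\rangle\ge1/\max\rho_0$.

**The projection.** We follow the approach used for the Bergman projection in Ref. [13]. Let $z(\zeta)$ map the unit disc conformally onto $D$, with the corners at $\zeta_j$, and put $\nu_j=\beta_j/\pi$. By Warschawski's theorem [14], $|z'|$ is bounded above and below by multiples of $\prod_j|\zeta-\zeta_j|^{\nu_j-1}$.

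First let $\rho_0=1$, and call the projection $P_1$. It is conformally invariant, and $L^q(D)$ becomes $L^q$ of the disc with the weight $|z'|^{2-q}$. Extended by a constant far from the disc, this is a Muckenhoupt $A_q$ weight if each exponent $(2-q)(\nu_j-1)$ lies in $(-2,2q-2)$. That holds when
$$
q\ge2,\qquad q(1-\pi/\beta_j)<2\quad\text{for all }j.\tag{10}
$$
The Neumann function of the disc is $-(2\pi)^{-1}\big(\ln|\zeta-\zeta'|+\ln|1-\zeta\bar\zeta'|\big)$. Hence $P_1$ is the sum of a Calderón–Zygmund operator and an operator with kernel bounded by $C|1-\zeta\bar\zeta'|^{-2}$. Both are bounded on $L^q$ with an $A_q$ weight [15, 16].

For general $\rho_0$, let $P\mathbf F=\nabla\chi$ with $\langle\chi\rangle=0$. Then $\nabla(\rho_0\chi)=P_1(\rho_0\mathbf F+\chi\nabla\rho_0)$, and $\|\chi\|_q\le C\|\nabla\chi\|_2\le C\|\mathbf F\|_2$. So, under condition (10),
$$
[P\mathbf F]_q\le C[\mathbf F]_q.\tag{11}
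$$

**The zeroth order flow.** Fix $\alpha\in(0,\frac12]$ with $\alpha\ge1-\pi/\beta_j$ for all $j$. Let $d$ be the distance to the nearest corner, or to any fixed point if there are no corners.

We can write $\rho_0\mathbf u_0=\hat{\mathbf z}\times\nabla T$ with $T=0$ on the walls. Since $\nabla\times\mathbf u_0=-2\hat{\mathbf z}$,
$$
\nabla^2T=-2\rho_0+\nabla T\cdot\nabla\ln\rho_0 .
$$
By (11), the right side lies in $L^q$ for some $q>2$. Let $q'<2$ be the conjugate exponent. The gradient of the Dirichlet Green function of the disc is at most $C/|\zeta-\zeta'|$, so Hölder's inequality gives
$$
|\nabla T|\le\frac C{|z'(\zeta)|}\Big(\int\frac{|z'(\zeta')|^2}{|\zeta-\zeta'|^{q'}}\,d^2\zeta'\Big)^{1/q'}.
$$
Near a corner, with $t=|\zeta-\zeta_j|$, this is at most $C(t^{1-\nu_j}+t^{\nu_j(2/q'-1)})$. An extra logarithm arises if $2\nu_j=q'$, but then $\nu_j<1$ and the result is bounded. The distance to the corner is comparable to $t^{\nu_j}$, so
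$$
|\mathbf u_0|\le Cd^{-\alpha},\qquad |B_0|\le Cd^{-2\alpha}.\tag{12}
$$

## 3. Results

### 3.1. Arbitrary container and density profile

**Convergence.** Set
$$
q=\frac3{2\alpha},\qquad \tau=\lambda\epsilon^{-2\alpha},\qquad \hat{\mathbf u}=\epsilon^\alpha\mathbf u_0,\qquad \hat{\mathbf w}=\epsilon^\alpha\mathbf w,\qquad \hat B=\epsilon^{2\alpha}B_0 .
$$
Then $q\ge3$ and (10) holds. Equations (4) and (5) keep their form, with $\tau$ in place of $\lambda$. Let the subscripts $<$ and $>$ denote restriction to $d<\epsilon$ and $d>\epsilon$. Since $\alpha q<2<2\alpha q$, Eq. (12) gives
$$
[\hat{\mathbf u}_<]_q+[\hat{\mathbf u}_>]_{2q}+[\hat{\mathbf u}_>]_\infty+[\hat B_<]_{q/2}+[\hat B_>]_q\le C.\tag{13}
$$

Using the scaled norms, let $Y=L^q\cap L^\infty$ and $Z=L^{q/2}+L^q$. We seek $x=(s,\mu,\hat{\mathbf w})$ in $Y\times Y\times L^q$, with $\mu$ regarded as a constant function. The following bounds are uniform in $\epsilon$.

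- $Y$ is an algebra, and averaging is bounded on it.
- Multiplication by an element of $Y$ is bounded on $Z$ and on $L^q$.
- By (13), $\hat B$, $\hat{\mathbf u}\cdot\hat{\mathbf w}$ and $\hat{\mathbf w}\cdot\hat{\mathbf w}$ lie in $Z$, and $s\hat{\mathbf u}$ lies in $L^q$.
- By (9) and (11), $R$ maps $Z$ into $Y$, and $P$ is bounded on $L^q$.

We substitute the expression for $\mu$ into the term $\mu R1$. Then (4) reads
$$
x=\tau x_0+\mathcal Lx+\mathcal N(\tau,x),\qquad \mathcal Lx=\big(0,0,-2P(s\hat{\mathbf u})\big).
$$
Here $\|x_0\|\le C$, and $\mathcal N$ is a polynomial in $(\tau,x)$ with uniformly bounded coefficients and no terms of degree below two.

The operator $\mathcal L$ is not small, but $\mathcal L^2=0$. The equation is therefore equivalent to
$$
x=(1+\mathcal L)\,[\tau x_0+\mathcal N(\tau,x)].
$$
On the ball $\|x\|\le\delta'$, with $|\tau|\le\delta\le\delta'\le1$, the right side has norm at most $C(\delta+\delta'^2)$ and Lipschitz constant at most $C\delta'$. Choosing first $\delta'$ and then $\delta$ small makes it a contraction of the ball, for all complex $|\tau|\le\delta$.

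The iterates starting from zero are polynomials in $\tau$ with real coefficients, and they converge uniformly. The fixed point is thus analytic in $\tau$ and real for real $\tau$, and it obeys $\|x\|\le C|\tau|$. Cauchy's estimate gives
$$
\|\rho_n\|_\infty+\epsilon^{\alpha-2/q}\|\mathbf v_n\|_q\le\frac{C}{(\delta\epsilon^{2\alpha})^n},\qquad n\ge1.\tag{14}
$$
*The series therefore converges to a vortex-free solution of (2) for $|\lambda|<\delta\epsilon^{2\alpha}$.* On half of this disc, truncation after order $n$ leaves an error of at most $C(|\tau|/\delta)^{n+1}$ in these norms.

If the largest angle is $\beta>\pi$, we may take $\alpha=1-\pi/\beta$. If no angle exceeds $\pi$, any $\alpha\in(0,\frac12]$ is allowed.

**Stability.** Let $\lambda>0$, and reduce $\delta$ so that $\frac12\le f^2\le2$. Consider any other finite-energy state $(fg,\Phi+\chi)$ with the same mass, a single-valued potential, and a bounded density that is nowhere below $\rho_0/2$. Then $g\ge\frac12$.

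We decompose the energy in the manner of Ref. [17]. Testing the two equations (2) with $\chi$ and $f(g^2-1)$, respectively, gives the exact energy difference
$$
\Delta E=\int\rho\Big[2\epsilon^2|\nabla g|^2+\tfrac12\rho(g^2-1)^2+\tfrac\lambda2g^2|\nabla\chi|^2+\lambda(g^2-1)\,\mathbf u\cdot\nabla\chi\Big].
$$
With $\eta=g-1/g$, the last term in the bracket is at most $\frac\lambda4g^2|\nabla\chi|^2+\lambda u^2\eta^2$ in magnitude. Now $\lambda u^2=\tau|\hat{\mathbf u}+\hat{\mathbf w}|^2$ has size at most $C\tau$ in the scaled space $L^{q/2}+L^\infty$. Hölder's inequality and (8), with $p=2q/(q-2)$, give
$$
\lambda\int u^2\eta^2\le C\tau\int\big(\eta^2+\epsilon^2|\nabla\eta|^2\big).
$$
Since $|\eta|\le2|g^2-1|$ and $|\nabla\eta|\le5|\nabla g|$, a further reduction of $\delta$ yields
$$
\Delta E\ge c\int\big[\epsilon^2|\nabla g|^2+(g^2-1)^2+\lambda|\nabla\chi|^2\big].\tag{15}
$$
*The sum of the series is thus the unique minimizer of the energy in this class, up to a constant phase.*

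The solution at $\lambda_1$ is an admissible trial state at $\lambda_2$, and conversely. Adding the two resulting inequalities and using (3) and (7) gives $(\lambda_2-\lambda_1)[I(\lambda_2)-I(\lambda_1)]\ge0$. In this range, therefore, *compressibility never lowers the moment of inertia*.

**Optimality of the exponent.** Let $\rho_0=1$ and $\alpha=1-\pi/\beta>0$. Let $\eta$ equal one within a distance $\epsilon$ of the corner of angle $\beta$ and vanish beyond $2\epsilon$, with $|\nabla\eta|\le1/\epsilon$. Put $J=\int\eta^2u_0^2$.

In the disc, $T$ is positive and superharmonic, so $T\ge c(1-|\zeta|)$. The region where $\eta=1$ contains the image of a neighbourhood of $\zeta_j$ of radius $c\epsilon^{\pi/\beta}$. Integrating along radii, and using the conformal invariance of the Dirichlet integral, we get $J\ge c\epsilon^{2-2\alpha}$.

Next let $b=RB_0$ and $M=1+\|b\|_\infty$. Testing $b-\epsilon^2\nabla^2b=B_0$ with $\eta^2b$ and with $\eta^2$ gives
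$$
\epsilon^2\|\eta\nabla b\|_2^2\le C(MJ+\epsilon^2M^2),\qquad J\le C\epsilon^2\big(M+\|\eta\nabla b\|_2\big).
$$
Together these imply $J\le C\epsilon^2M$. Since $\rho_1=\langle B_0\rangle-b$, for small $\epsilon$ we obtain
$$
\|\rho_1\|_\infty\ge c\,\epsilon^{-2\alpha}.\tag{16}
$$
By Cauchy's estimate, *any disc of $\lambda$ on which the series converges with $|\rho|\le2$ has radius at most $C\epsilon^{2\alpha}$*.

Ref. [3] considers rotation rates that correspond to a bounded number of circulation quanta, $\Omega=n\hbar/ma^2$. For these, $\lambda=4n^2\epsilon^2$ and $\tau\le4n^2\epsilon$. They lie inside the disc of convergence for every sufficiently large sample.

### 3.2. Obstructed cylinder

Now let $\rho_0=1$, and let $D$ be the unit disc with a wall along $\phi=0$, so that $0<\phi<2\pi$. Then $\alpha=\frac12$, $q=3$ and $\tau=\lambda/\epsilon$. With $z=re^{i\phi}$, the incompressible solution of Ref. [2] is
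$$
G\equiv r(-v_{0r}+iv_{0\phi})=iz^2+\sum_{n\ \mathrm{odd}}k_nz^{n/2},\qquad k_n=\frac{16}{\pi(16-n^2)},\tag{17}
$$
where $n$ runs over positive values. Its moment of inertia is $I_0\approx0.6927$, and $\langle B_0\rangle=-I_0/2\pi$ by (7).

Put $K=k_1$ and $\mathbf U=-\nabla[2r^{1/2}\cos(\phi/2)]$. From (17),
$$
\mathbf u_0=K\mathbf U+O(r^{1/2}),\qquad B_0=\frac{K^2}{2r}+B_{\rm reg}.\tag{18}
$$
The function $B_{\rm reg}$ is bounded. Its gradient is $O(1/r)$ near the axis, and it is square integrable elsewhere because $\sum nk_n^2<\infty$.

**First order density.** Define
$$
S(x)=\int_0^{\pi/2}e^{-x\cos t}dt,\qquad \Lambda(x)=\int_0^xS(x')\,dx'.
$$
In terms of modified Bessel and Struve functions, $S=\frac\pi2(\mathsf I_0-\mathbf L_0)$. Integrating the $t$-derivative of $\sin t\,e^{-x\cos t}$ shows that $S-S''-S'/x=1/x$. For large $x$, $S=1/x+O(x^{-3})$ and $S'=O(x^{-2})$. Moreover,
$$
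\Lambda(x)=\int_0^1\frac{1-e^{-x\xi}}{\xi\sqrt{1-\xi^2}}\,d\xi=\ln(2x)+\gamma+O(x^{-2}).\tag{19}
$$
Thus $\Lambda(r/\epsilon)\simeq\ln(r/r_c)$ for $r\gg\epsilon$, with $r_c=e^{-\gamma}\epsilon/2$.

The function $h=S(r/\epsilon)/\epsilon$ solves $(1-\epsilon^2\nabla^2)h=1/r$. Being radial, it satisfies the Neumann condition on the thin wall. Since $h'(1)=O(1)$, the outer condition is restored by adding a multiple of $\mathsf I_0(r/\epsilon)$ that is uniformly $O(\epsilon)$. Therefore
$$
R\,r^{-1}=h+O(\epsilon),\qquad \|h-r^{-1}\|_1=O(\epsilon),\qquad \|r^{1/2}(h-r^{-1})\|_2^2=O(\epsilon).\tag{20}
$$
The last two bounds hold because $xS-1$ is bounded and integrable.

For the regular part we use the variational characterization of $R$:
$$
\|(1-R)B_{\rm reg}\|_2^2\le\int B_{\rm reg}(1-R)B_{\rm reg}=\min_\eta\big(\|B_{\rm reg}-\eta\|_2^2+\epsilon^2\|\nabla\eta\|_2^2\big)\le C\epsilon^2\ln\frac2\epsilon.\tag{21}
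$$
The last step follows from the trial function $\eta=B_{\rm reg}\min(1,r/\epsilon)$. Equation (6) now gives
$$
\rho_1=-\frac{K^2}{2\epsilon}S\Big(\frac r\epsilon\Big)-B_{\rm reg}-\frac{I_0}{2\pi}+e,\qquad \|e\|_\infty\le C,\quad \|e\|_2^2\le C\epsilon^2\ln\frac2\epsilon.\tag{22}
$$
At the edge of the wall, $\rho_1=-64/(225\pi\epsilon)+O(1)$.

**First order velocity.** The field
$$
\mathbf X=(B_0-\langle B_0\rangle)\mathbf u_0-\frac{K^3}{2r}\mathbf U
$$
does not depend on $\epsilon$. By (18) it is $O(r^{-1/2})$, and hence square integrable. From (22),
$$
-\rho_1\mathbf u_0=\tfrac12K^3h\mathbf U+\mathbf X+\tfrac12K^2(h-r^{-1})(\mathbf u_0-K\mathbf U)-e\,\mathbf u_0 .
$$
The last two terms have squared $L^2$ norm $O(\epsilon\ln(2/\epsilon))$. For the first of them this follows from (20). For the second, split the integral at $r=\epsilon$ and use (22).

The term $h\mathbf U$ can be projected exactly. Write $P(h\mathbf U)=-\nabla[r^{-1/2}Q(r)\cos(\phi/2)]$. The Neumann problem becomes $Q''=h'$, with $Q(0)=0$ for finite energy and $Q'(1)-Q(1)/2=h(1)$. Its solution is
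$$
Q(r)=\int_0^rh+r\int_0^1h .\tag{23}
$$
Hence, with an $L^2$ error of order $(\epsilon\ln(2/\epsilon))^{1/2}$,
$$
\mathbf v_1=-\frac{K^3}2\nabla\Big\{\Big[r^{-1/2}\Lambda\Big(\frac r\epsilon\Big)+r^{1/2}\Lambda\Big(\frac1\epsilon\Big)\Big]\cos\frac\phi2\Big\}+P\mathbf X.\tag{24}
$$
The term $P\mathbf X$ is the solution of a Neumann problem that needs no cutoff.

A hydrodynamic calculation that discards the density correction inside a radius $r_0$ replaces $h$ in (23) by $1/r$ for $r>r_0$, and by zero for $r<r_0$. Its result diverges as $\ln(1/r_0)$ throughout the sample. By (19), *it agrees with (24) away from the edge, as $\epsilon\to0$, precisely when $r_0/r_c\to1$*. The logarithm resides in the harmonic $\cos(\phi/2)$. This harmonic is absent from the Green function printed in Ref. [3], whose sum begins at $n=2$.

**Moment of inertia at first order.** From (6) and (7), $I_1=2\int B_0RB_0-I_0^2/2\pi$. Using (18), (20) and (21),
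$$
\int B_0RB_0=\frac{\pi K^4}2\Lambda\Big(\frac1\epsilon\Big)+K^2\int\frac{B_{\rm reg}}r+\int B_{\rm reg}^2+O(\epsilon).
$$
The two integrals on the right make up the finite part $\mathrm{fp}\!\int B_0^2$. This is the limit of the integral over $r>r_0$ after the term proportional to $\ln(1/r_0)$ is removed. Thus
$$
I_1=\pi K^4\ln\frac1{r_c}+C_*+O(\epsilon),\qquad C_*=2\,\mathrm{fp}\!\int B_0^2-\frac{I_0^2}{2\pi},\tag{25}
$$
with $\pi K^4=65536/(50625\pi^3)\approx0.04175$. The logarithm resembles the one in the compressibility mass of a vortex [18].

To evaluate $C_*$, note that $u_{0x}+iu_{0y}=2i\partial_{\bar z}T$ with $T=0$ on the walls. Its integral against any bounded holomorphic function therefore vanishes. Choosing the function $G^2/z$ gives $\int v_0^2\,G=-i\int G^2$. The imaginary part of this identity is
$$
\int v_0^2\,rv_{0\phi}=\int r^2(v_{0\phi}^2-v_{0r}^2).
$$
Since $B_0=\frac12v_0^2-rv_{0\phi}$, it follows that
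$$
C_*=\tfrac12\,\mathrm{fp}\!\int v_0^4+2\int r^2v_{0r}^2-\frac{I_0^2}{2\pi}.\tag{26}
$$
We have $v_0^4=|G^2|^2/r^4$, and
$$
G^2=\sum_{m\ge1}c_mz^m+2i\sum_nk_nz^{n/2+2},\qquad c_m=\sum_{n+n'=2m}k_nk_{n'}-\delta_{m4}.
$$
Term by term integration gives the absolutely convergent series
$$
\mathrm{fp}\!\int v_0^4=\pi\sum_{m\ge2}\frac{c_m^2}{m-1}+8\pi\sum_n\frac{k_n^2}{n+2}-32\sum_{m\ge1}\sum_n\frac{c_mk_n}{(n+2m)(n+4-2m)},
$$
$$
\int r^2v_{0r}^2=\frac\pi6+\pi\sum_nk_n^2\Big(\frac1{n+2}-\frac4{n+8}\Big).\tag{27}
$$
Summing the leading terms by hand gives $4.696+4.865-9.479=0.082$ for the first quantity and $0.029$ for the second. Hence $C_*\approx0.023$. No other step depends on this numerical value.

**Higher orders.** We now use the variable $\mathbf y=\mathbf r/\epsilon$, in which the scaled norms are ordinary ones. Let $\sigma^{(2)}$ be $\sigma$ minus its term linear in $\tau$. Equations (7) and (4) give
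$$
\frac{I-I_0-\lambda I_1}\epsilon=\int\big(-2\sigma^{(2)}\hat B+f^2\,\hat{\mathbf w}\cdot\hat{\mathbf w}\big)\,d^2y,\tag{28}
$$
$$
\sigma^{(2)}=\langle N-\tau\hat B\rangle-R(N-\tau\hat B)+s^2-\langle s^2\rangle.\tag{29}
$$

We first bound (28). By section 3.1, $\sigma$ is $O(\tau)$ in $L^3\cap L^6$. By (13), $\hat{\mathbf u}+\hat{\mathbf w}$ is bounded in $L^3+L^6$. So (4) gives $[\hat{\mathbf w}]_2\le C|\tau|$.

Every term of $N-\tau\hat B$ is then $O(\tau^2)$ in $L^{3/2}$. For $\hat{\mathbf u}_>\cdot\hat{\mathbf w}$ we use $L^6\cdot L^2$, and for the other terms $L^3\cdot L^3$ or $L^\infty\cdot L^{3/2}$. By (9) and (29), $\sigma^{(2)}$ is $O(\tau^2)$ in $L^{3/2}\cap L^3$. Since $\hat B$ is bounded in $L^{3/2}+L^3$, the expression (28) is at most $C|\tau|^2$. Writing $I=\sum\lambda^nI_n$, we obtain
$$
|I_n|\le C\delta^{-n}\epsilon^{1-n},\qquad n\ge2.\tag{30}
$$

We next let $\epsilon\to0$. The domain $D/\epsilon$ increases to the plane cut along a half line, and we extend all fields by zero. By dominated convergence, $\hat{\mathbf u}\to K\mathbf U$ and $\hat B\to K^2/(2|\mathbf y|)$ in the norms of (13) with finite exponent.

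The operators also converge. For $\mathbf F\in L^2$, any weak limit of $P\mathbf F$ is a gradient, and its difference from $\mathbf F$ is orthogonal to all gradients. It therefore equals $P_\infty\mathbf F$, the projection in the cut plane. The identity $[P\mathbf F]_2^2=\int\mathbf F\cdot P\mathbf F\,d^2y$ makes the convergence strong. The same argument with the $H^1$ inner product gives $RF\to R_\infty F$ in $L^2$.

For bounded data of compact support, we interpolate with the uniform bounds for $P$ on $L^{7/2}$ and for $R$ on $L^1$ and $L^\infty$. For such data we also have $[\langle F\rangle]_p=O(\epsilon^{2-2/p})$. By density, $P\to P_\infty$ strongly on $L^3$. Likewise, $R\to R_\infty$ and averaging tends to zero, strongly from $L^p$ to $L^l$ for $\frac32\le p\le l\le3$.

Induction on the order in (4), with the same Hölder inequalities as above, now shows the following for the Taylor coefficients in $\tau$.

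- Those of $s$ converge in $L^3$ and stay bounded in $L^\infty$.
- Those of $\mu$ tend to zero in $L^3$.
- Those of $\hat{\mathbf w}$ converge in $L^2\cap L^3$.
- Those of $N-\tau\hat B$ converge in $L^{3/2}$.

By (29), each Taylor coefficient of (28) then converges. In the limiting recursion, $K$ is removed by absorbing $K^2$ into $\tau$ and $1/K$ into $\hat{\mathbf w}$. Hence
$$
\epsilon^{n-1}I_n\to K^{2n+2}\mathcal F_n,\qquad n\ge2,\tag{31}
$$
where the $\mathcal F_n$ are pure numbers defined by the flow around a half plane.

Set $\mathcal F(t)=\sum_{n\ge2}\mathcal F_nt^{n-1}$. The bound (30) allows us to take the limit under the sum, uniformly for $|\tau|\le\delta/2$. *Together with (25), this proves Eq. (1).* It also gives the error estimate
$$
I=I_0+\lambda\Big[\pi K^4\ln\frac1{r_c}+C_*\Big]+O\Big(|\lambda|\epsilon+\frac{|\lambda|^2}\epsilon\Big).\tag{32}
$$

It remains to compute $\mathcal F_2$. Put $K=1$ and $b=R_\infty\hat B=S/2$. The limiting Taylor coefficients are
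$$
s_1=-\frac b2,\qquad \hat{\mathbf w}_1=P_\infty(b\mathbf U),\qquad \sigma_2=s_1^2-R_\infty\big(3s_1^2+s_1\hat B+\mathbf U\cdot\hat{\mathbf w}_1\big).
$$
Since $R_\infty$ is symmetric and $\int b\mathbf U\cdot\hat{\mathbf w}_1=\int\hat w_1^2$, Eq. (28) gives
$$
\mathcal F_2=\int\big(\tfrac32b^3-\tfrac32b^2\hat B+3\hat w_1^2\big)\,d^2y .
$$
In the cut plane the last term of (23) drops out, so $\hat{\mathbf w}_1=-\nabla[\frac12|\mathbf y|^{-1/2}\Lambda(|\mathbf y|)\cos(\phi/2)]$. The angular integration then gives
$$
\int b\,\mathbf U\cdot\hat{\mathbf w}_1\,d^2y=\pi\int_0^\infty b^2\,d|\mathbf y|=\int b^2\hat B\,d^2y .
$$
Therefore
$$
\mathcal F'(0)=\mathcal F_2=\frac{3\pi}8\int_0^\infty S(x)^2\,[1+xS(x)]\,dx>0 .\tag{33}
$$
The term $|\lambda|^2/\epsilon$ in (32) thus cannot be improved.

To see the size of these effects, take rubidium with $a=10^{-5}$ m and $v_s=10^{-2}$ m/s, the scales quoted in Ref. [3]. Then $\epsilon\approx4\times10^{-3}$ and $r_c\approx10^{-3}$, a hundred times smaller than the cutoff used there. At first order, the moment of inertia rises by a fraction of about $0.45\lambda$, while the density at the edge falls by about $25\lambda$. At $\lambda=10^{-2}$, the largest value considered in Ref. [3], these changes are half a percent and about 25 percent. A small value of $\lambda$ alone therefore does not ensure small corrections.

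## 4. Conclusions

The Mach number expansion for a confined superfluid is a convergent series once the quantum pressure is included, even when the incompressible velocity is unbounded. Its sum is an energetically stable state. The parameter that controls it is the squared Mach number at one healing length from the sharpest corner.

For the obstructed cylinder, the first order corrections require no adjustable length. Equations (22), (24) and (25) give the density, the velocity and the moment of inertia, and Eq. (1) accounts for all higher orders in the latter.

These results assume free-slip walls. A wall on which the wave function vanishes adds a boundary layer that we have not treated, and we have not revisited the radial outflow example of Ref. [3]. The constant $\delta$ has not been evaluated numerically. The scale $\Omega a/v_s\sim\epsilon^\alpha$ agrees with the critical speed estimates of Refs. [9, 10], but we have not shown that the series diverges at the onset of vortex shedding.
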